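\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Quantum Limit of Parametric Feedback Cooling for Spinning Nanodumbbells in Levitated Optomechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We theoretically study how far modulation of the trapping power can cool the two librational modes of a spinning nanodumbbell when photon recoil and measurement noise are included. Classical work has shown that one of the modes can be cooled only in an asymmetric trap. Within the small angle and rotating wave approximations, we derive a quantum bound that holds for every feedback scheme and show that it is asymptotically sharp. The asymmetry, the spin, and the modulation depth enter through a single rate $\Lambda$, found in closed form. If the recoil heating rate is $R\geq1$ times $\Lambda$, the mean phonon number is at least $R/(1+\ln R)-1$. An explicit feedback law approaches $R/\ln R$ as $\Lambda\to0$, whether through weak asymmetry or fast spin. It works at any nonzero detection efficiency and, for a spinning particle, needs a measurement of only one angle. With linear polarization there is no steady state. The lowest attainable phonon number grows as $\Gamma t/\ln(\Gamma t)$, where $\Gamma$ is the heating rate. The bound also gives a minimum ellipticity for cooling below one phonon.
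\end{abstract}

\maketitle

\section{\label{Intro}Introduction}

The orientation of a levitated nanoparticle is a sensitive probe of torque and a candidate for tests of quantum mechanics with massive rotors \cite{Review,Stickler}. Both uses benefit from cold librational motion. Parametric feedback, in which the trapping power is modulated in response to the measured motion, is attractive for this purpose because it needs no cavity, charge, or additional beam \cite{Gieseler,Jain}.

Seberson and Robicheaux \cite{SR} found a basic obstacle to this method for a nanodumbbell. In a linearly polarized beam the modulation conserves the angular momentum about the polarization axis, so one of the two librational modes survives. Elliptical polarization removes the obstacle, at a rate that depends on the asymmetry. Their analysis was classical, treated particular feedback signals, and required both angles to be measured. They left the quantum limit open.

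Experiments have since cooled five degrees of freedom of a nanodumbbell \cite{Bang} and brought a librational mode below one kelvin and then below 100 phonons by feedback \cite{Laan,Gao}. Cavities have cooled one and two librational modes to the quantum regime \cite{Dania,Troyer}. Theories of parametric cooling at low occupation have mostly treated one mode at a time \cite{Zhong,MQ}. Ghosh \textit{et al.} \cite{Ghosh} also considered several modes. They found that their phase-adaptive scheme is efficient when the frequencies differ by more than the cooling rate and fails for degenerate modes. Similar difficulties arise in cold damping \cite{Sommer} and in cavity cooling, where necessary conditions follow from the heating of a dark mode \cite{Darvishi}. To our knowledge, the lowest energy that \emph{any} parametric feedback can reach for two nearly degenerate modes has not been determined.

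In this paper we determine it, asymptotically, for the nanodumbbell. The trap asymmetry can remove the nearly conserved angular momentum no faster than a rate $\Lambda$ per phonon, while photon recoil makes the same quantity diffuse. The competition gives a lower bound on the energy for all feedback schemes. We then construct a feedback law that meets the bound, including its leading constant, when $\Lambda$ is small. The limit is not the usual ratio of a heating rate to a cooling rate. It is smaller than that ratio by a logarithm.

Section \ref{Model} sets up the quantum model, and Sec.~\ref{Measurement} shows how both modes can be tracked from one angle. Section \ref{Cooling} gives the cooling limits for linear and elliptical polarization and their experimental consequences. Section \ref{Discussion} discusses the approximations. The longer derivations are in the appendices.

\section{\label{Model}Theoretical Model}

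The particle is a symmetric top with moments of inertia $I_x=I_y$ and $I_z$. Its long axis deviates from the major polarization axis by the small angles $\xi$ and $\eta$. With the power multiplied by $1+m(t)$, the equations of motion are \cite{SR}
\begin{align}
\ddot\xi&=-\omega_\xi^2[1+m(t)]\xi-\omega_c\dot\eta,\label{eq:xi}\\
\ddot\eta&=-\omega_\eta^2[1+m(t)]\eta+\omega_c\dot\xi.\label{eq:eta}
\end{align}
Here $\omega_c=(I_z/I_x)\omega_3$ is set by the conserved spin $\omega_3$ about the long axis. For a field proportional to $(\cos\theta,i\sin\theta,0)$, one has $\omega_\xi^2\propto\cos2\theta$ and $\omega_\eta^2\propto\cos^2\theta$. We write $\omega$ for the mean of the two frequencies and
\begin{equation}
\delta=\omega_\eta-\omega_\xi\approx\omega\theta^2/2
\end{equation}
for their splitting.

The modulation is $m(t)=\re[\mu(t)e^{-2i\omega t}]$, and the feedback chooses the complex envelope $\mu$. We define $g=-i\omega\mu/4$. A maximum modulation depth $\mu_0$ imposes
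\begin{equation}
|g(t)|\leq G=\mu_0\omega/4 .\label{eq:G}
\end{equation}

Let $a_\xi$ and $a_\eta$ be the annihilation operators of the two librations, and let $a_\pm=(a_\xi\mp ia_\eta)/\sqrt2$ be those of the two precessional modes. The total phonon number and the angular momentum are
\begin{equation}
N=a_+^\dagger a_++a_-^\dagger a_-,\qquad J=a_+^\dagger a_+-a_-^\dagger a_- .
\end{equation}
The operator $J$ is the quantum counterpart of the conserved quantity in Eq.~(24) of Ref.~\cite{SR}. In the frame rotating at $\omega$, the rotating wave approximation gives (see Appendix \ref{appA})
\begin{equation}
\frac{H}{\hbar}=\frac{\omega_c}{2}J-\frac{\delta}{2}\big(a_+^\dagger a_-+a_-^\dagger a_+\big)
+i\big(g\,a_+^\dagger a_-^\dagger-g^*a_+a_-\big).\label{eq:H}
\end{equation}

Photon recoil heats each mode at a rate $\Gamma$, in phonons per unit time \cite{Zhong,Laan}. The state conditioned on the measurement record obeys \cite{WM}
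\begin{equation}
d\varrho=-\frac{i}{\hbar}[H,\varrho]dt+\Gamma\sum_{j=\pm}\big(\mathcal D[a_j]+\mathcal D[a_j^\dagger]\big)\varrho\,dt+d\mathcal M,\label{eq:master}
\end{equation}
where $\mathcal D[a]\varrho=a\varrho a^\dagger-\{a^\dagger a,\varrho\}/2$. The measurement term $d\mathcal M$ has zero mean. The dissipator is unchanged by any unitary mixing of the two modes.

Equations (\ref{eq:G}), (\ref{eq:H}), and (\ref{eq:master}) define the model, and no further approximation is made in deriving the limits below. A \emph{feedback scheme} is any measurement of the scattered light together with any causal rule for $g(t)$ that satisfies Eq.~(\ref{eq:G}). The rule may be nonlinear and may use the entire past record. Brackets $\av{\cdot}$ include the average over records. The initial state is thermal. Because $g$ is bounded, all moments of $N$ are finite at finite times.

The figure of merit is the long-time average
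\begin{equation}
\overline N=\limsup_{T\to\infty}\frac1T\int_0^T\av N\,dt ,
\end{equation}
and $N_{\min}$ denotes its infimum over all feedback schemes.

\section{\label{Measurement}Measuring the Orientation}

The lower bounds will hold for any detector. To reach them it is enough to use the polarization signal, which is proportional to $\xi$ \cite{SR}. Demodulation at $\omega$ gives both quadratures of $a_\xi$ with some efficiency $0<\nu\leq1$.

For a quadratic Hamiltonian and this measurement, the conditional Wigner function obeys the same equation as the posterior density of a classical linear system \cite{DJ,WM}. The record and all symmetrically ordered moments are therefore given exactly by complex amplitudes $z=(z_\xi,z_\eta)$ with
\begin{align}
dz_\xi&=\Big[\frac{i\delta}{2}z_\xi-\frac{\omega_c}{2}z_\eta+gz_\xi^*\Big]dt+\sqrt\Gamma\,dB_\xi,\label{eq:z1}\\
dz_\eta&=\Big[-\frac{i\delta}{2}z_\eta+\frac{\omega_c}{2}z_\xi+gz_\eta^*\Big]dt+\sqrt\Gamma\,dB_\eta,\label{eq:z2}\\
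dY&=z_\xi\,dt+dW/\big(2\sqrt{\nu\Gamma}\big).
\end{align}
Here $Y$ is the record, and $B_\xi$, $B_\eta$, $W$ are independent complex Wiener processes with $|dB_j|^2=|dW|^2=dt$. The quantity $\cN=|z_\xi|^2+|z_\eta|^2$ represents $N+1$, so $\av\cN=\av N+1$.

We estimate $z$ with a constant-gain observer \cite{Luenberger}. The estimate $\hat z$ follows the deterministic part of Eqs.~(\ref{eq:z1}) and (\ref{eq:z2}), with the added corrections $K_j(dY-\hat z_\xi dt)$ and
\begin{equation}
K_\xi=4G,\qquad K_\eta=-8G^2/\omega_c .
\end{equation}
Let $e=z-\hat z$ and $e'=e_\eta+(4G/\omega_c)e_\xi$. Apart from additive white noise,
\begin{align}
\dot e_\xi&=\Big(\frac{i\delta}{2}-2G\Big)e_\xi-\frac{\omega_c}{2}e'+ge_\xi^*,\\
\dot e'&=\Big(-\frac{i\delta}{2}-2G\Big)e'+\Big(\frac{\omega_c}{2}+\frac{4iG\delta}{\omega_c}\Big)e_\xi+ge'^* .
\end{align}
Hence $|e_\xi|^2+|e'|^2$ is damped at a rate of at least $2G-4G\delta/|\omega_c|$, whatever $g(t)$ is. Fix any $\omega_{\min}>0$. For $|\omega_c|\geq\omega_{\min}$ and $\delta\leq|\omega_c|/4$, it follows that
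\begin{equation}
\av{|e|^2}\leq C\quad\text{at all times},\label{eq:error}
\end{equation}
with $C$ independent of $\delta$, $\omega_c$, and the feedback law. The spin, which couples the two angles, thus makes both of them observable from one signal.

If both angles are measured, each amplitude can be corrected with its own record and gain $2G$. Then $|e|^2$ is damped at a rate of at least $2G$, and Eq.~(\ref{eq:error}) holds for all $\delta$ and $\omega_c$.

\section{\label{Cooling}Parametric feedback cooling}

The lower bounds follow from the evolution of a suitably chosen function of the angular momentum, in the manner of the drift criteria for Markov processes \cite{MT}. For a function $f$ on the integers, let $\Delta f(j)=f(j+1)+f(j-1)-2f(j)$. Recoil raises $J$ by one at the rate $\Gamma(N+1)$ and lowers it at the same rate. Equation (\ref{eq:master}) therefore gives
\begin{equation}
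\frac{d}{dt}\av{f(J)}=\Gamma\av{(N+1)\Delta f(J)}+\frac i\hbar\av{[H,f(J)]}.\label{eq:drift}
\end{equation}

For a real number $M\geq1$, we choose the even function with $f(0)=0$ and
\begin{equation}
\Delta f(j)=\Big(\frac1{|j|+1}-\frac1M\Big)_+ ,\label{eq:f}
\end{equation}
where $(x)_+=\max(x,0)$. Its largest slope is
\begin{equation}
\ell=\frac12\Big(1-\frac1M\Big)+\sum_{n\geq2}\Big(\frac1n-\frac1M\Big)_+\leq\ln M .\label{eq:ell}
\end{equation}
The inequality holds because $\ell=0$ at $M=1$ and $d\ell/dM=(\lfloor M\rfloor-\frac12)/M^2\leq1/M$. Thus $0\leq f(j)\leq\ell|j|$. Since $N\geq|J|$, we also have
\begin{equation}
(N+1)\Delta f(J)\geq1-\frac{|J|+1}{M}.\label{eq:key}
\end{equation}

\subsection{\label{Linear}Linear Polarization}

For $\delta=0$ the commutator in Eq.~(\ref{eq:drift}) vanishes for every $g$. Applying that equation to the convex function $|j|$ shows that $y(t)=\av{|J|}+1$ never decreases. Applying it to $f$, with Eq.~(\ref{eq:key}), then gives
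\begin{equation}
\ell\,y(t)\geq\av{f(J)}_t\geq\Gamma t\Big[1-\frac{y(t)}{M}\Big].
\end{equation}
With $M=\Gamma t$, every feedback scheme satisfies
\begin{equation}
\av N_t+1\geq\frac{\Gamma t}{1+\ln\Gamma t},\qquad\Gamma t\geq1 .\label{eq:linlow}
\end{equation}
The energy plateau of the noiseless theory \cite{SR} is therefore temporary. With recoil there is no steady state of finite energy, even with perfect detection and arbitrarily large $G$.

The bound is sharp. The signal $\xi\dot\xi+\eta\dot\eta$ used in Ref.~\cite{SR} corresponds to $g\propto-z_+z_-$. Evaluating it on the estimate and dividing by the energy gives
\begin{equation}
g=-k\,\frac{\hat z_+\hat z_-}{1+|\hat z|^2},\qquad0<k\leq2G .\label{eq:linlaw}
\end{equation}
Appendix \ref{appC} shows that this law achieves
\begin{equation}
\av N_t=[1+o(1)]\frac{\Gamma t}{\ln\Gamma t}\qquad(t\to\infty).\label{eq:linsharp}
\end{equation}
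Without feedback, $\av N_t$ grows as $2\Gamma t$. At long times the best possible feedback gains only the factor $2\ln\Gamma t$.

\subsection{\label{Elliptical}Elliptical Polarization}

For $\delta>0$ the trap can change $J$. To find how fast, we consider the rotated modes
\begin{align}
a_A&=\cos(\phi/2)\,a_++\sin(\phi/2)\,a_-,\nonumber\\
a_B&=-\sin(\phi/2)\,a_++\cos(\phi/2)\,a_- ,\label{eq:AB}
\end{align}
and their population difference $Q=a_A^\dagger a_A-a_B^\dagger a_B$. We define
\begin{equation}
\delta'=\delta\cos\phi+\omega_c\sin\phi,\qquad\Omega=\omega_c\cos\phi-\delta\sin\phi .\label{eq:rot}
\end{equation}
In terms of the amplitudes, $Q=|z_A|^2-|z_B|^2$, and the Hamiltonian motion gives (see Appendix \ref{appA})
\begin{equation}
\dot Q=-\delta'S+2\sin\phi\,\re(g^*P),\label{eq:Qdot}
\end{equation}
where $S=2\im(z_A^*z_B)$ and $P=z_A^2+z_B^2$. These satisfy $S^2+|P|^2=\cN^2$. By the Cauchy--Schwarz inequality,
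\begin{equation}
|\dot Q|\leq\sqrt{\delta'^2+4G^2\sin^2\phi}\;\cN .\label{eq:speed}
\end{equation}

From now on $\phi\in(-\pi/2,\pi/2]$ is chosen to minimize the square root. The minimum is the smaller singular value of the matrix with rows $(\delta,\omega_c)$ and $(0,2G)$,
\begin{equation}
\Lambda=\tfrac12\Big[\sqrt{(2G+\delta)^2+\omega_c^2}-\sqrt{(2G-\delta)^2+\omega_c^2}\Big].\label{eq:Lambda}
\end{equation}
Without spin, $\Lambda=\min(\delta,2G)$. For weak asymmetry or fast spin,
\begin{equation}
\Lambda\approx\frac{2G\delta}{\sqrt{4G^2+\omega_c^2}} .
\end{equation}
The spin thus suppresses the effect of the asymmetry unless the modulation is strong enough to compete with it.

Appendix \ref{appB} turns Eq.~(\ref{eq:speed}) into a quantum inequality. For every state, every $|g|\leq G$, and every $f$ whose slopes are at most $\ell$ in magnitude,
\begin{equation}
\big|\av{[H,f(Q)]}\big|\leq\hbar\ell\Lambda\av{N+1}.\label{eq:op}
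\end{equation}
Equations (\ref{eq:drift}) and (\ref{eq:key}) hold with $Q$ in place of $J$, because the dissipator has the same form in the rotated modes. Therefore
\begin{equation}
\frac{d}{dt}\av{f(Q)}\geq\Gamma-\gamma\av{N+1},\qquad\gamma=\frac\Gamma M+\ell\Lambda .
\end{equation}
Let $A(T)=\int_0^T\av{N+1}dt$. Integrating and using $0\leq f(Q)\leq\ell N$ gives $\ell\dot A+\gamma A\geq\Gamma T$. This implies $A(T)\geq(\Gamma/\gamma)(T-\ell/\gamma)$. With $R=\Gamma/\Lambda$, every feedback scheme thus obeys
\begin{equation}
\overline N+1\geq\frac{1}{1/M+\ell/R}\quad\text{for all }M\geq1 .\label{eq:general}
\end{equation}
Choosing $M=R$ gives the first main result,
\begin{equation}
\boxed{\;\overline N+1\geq\frac{R}{1+\ln R}\qquad(R\geq1).\;}\label{eq:lower}
\end{equation}
It holds for all values of the asymmetry, spin, modulation depth, and detection efficiency.

We now construct a feedback law that reaches this bound. For a real parameter $|r|<1$, define
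\begin{equation}
u=z_A+irz_B,\qquad v=z_B-irz_A,\qquad h=\frac{\Omega r}{1-r^2},\label{eq:uv}
\end{equation}
and
\begin{equation}
g_*(z)=\frac{h(u^2+v^2)-k\,uv}{|u|^2+|v|^2}.\label{eq:gstar}
\end{equation}
The term in $k$ is a damping feedback of the Jurdjevic--Quinn type \cite{JQ}, and it empties the smaller of $u$ and $v$. The term in $h$ is phase locked to the remaining amplitude, as in Ref.~\cite{Jain}. Its purpose here is to stop the precession. The tip of the particle then moves on an ellipse whose axes stay at $45^\circ$ to those of the trap when $\phi$ is small. In that orientation the asymmetry exerts the largest average torque.

The parameter $r$ sets the eccentricity of the ellipse. The largest value that the modulation can hold is the root $r_*\in(0,1]$ of $|\Omega|r_*=G(1-r_*^2)$. For a small $\varepsilon>0$ we take $r_0=(1-\varepsilon)r_*$ and $k=2\varepsilon G$. Then $|g_*|\leq|h|+k/2\leq G$ for all $|r|\leq r_0$.

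An eccentric orbit has more energy than a circular one with the same $Q$, so it is used only when $|Q|$ is large. Let $\Theta(x)$ be a smooth monotone step, equal to 0 for $x\leq1$ and to 1 for $x\geq2$. We set
\begin{equation}
r(z)=r_0\sgn(Q)\,\Theta\Big(\frac{|Q|}{L}\Big)\,\Theta\Big(4\Big[\frac{|Q|}{\cN}\Big]^s\Big),\label{eq:r}
\end{equation}
with $L=R/\ln^2R$ and a small exponent $s>0$ that depends only on $\varepsilon$. The last factor returns to plain damping when $|Q|\ll\cN$. The applied feedback is
\begin{equation}
g=g_*(\hat z)\,\frac{|\hat z|^2}{1+|\hat z|^2}.\label{eq:law}
\end{equation}
For $\phi=0$ and $r\equiv0$ this reduces to Eq.~(\ref{eq:linlaw}).

Hold $G$, $\Gamma$, and $\nu$ fixed, and let $\delta>0$ and $\omega_c$ vary in any way such that $\Lambda\to0$. Appendix \ref{appC} shows that Eq.~(\ref{eq:law}) gives
\begin{equation}
\overline N\leq\frac{1+o(1)}{1-\varepsilon}\,\frac{R}{\ln R}.\label{eq:upper}
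\end{equation}
Since $\varepsilon$ is arbitrary, Eqs.~(\ref{eq:lower}) and (\ref{eq:upper}) yield the second main result,
\begin{equation}
\boxed{\;N_{\min}=[1+o(1)]\,\frac{R}{\ln R}\qquad(\Lambda\to0).\;}\label{eq:sharp}
\end{equation}
The leading term does not depend on the detection efficiency. It is reached by measuring $\xi$ alone if $|\omega_c|$ stays above some $\omega_{\min}>0$, and by measuring both angles otherwise. The heating found in Ref.~\cite{SR} with one measured angle is thus a property of the signal used there, and the measurement itself is sufficient.

The logarithm has a simple interpretation. When the damping keeps $\cN\approx|Q|$, the diffusion constant of $Q$ is proportional to $|Q|$, as in a critical branching process \cite{Feller}. Such a process spends comparable time in each decade of $|Q|$. The restoring torque overcomes the diffusion only for $|Q|\gtrsim R$. The mean energy is then dominated by excursions of size $R$, which occupy a fraction of about $1/\ln R$ of the time.

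The rate $\Lambda$ also answers the classical question of how quickly the particle can be cooled. Remove the noise, assume perfect measurements, and define the cooling time
\begin{equation}
\tau=\sup_{z(0)\neq0}\ \inf_{|g|\leq G}\ \frac{1}{\cN(0)}\int_0^\infty\cN\,dt .
\end{equation}
Starting from $|Q|=\cN$, Eq.~(\ref{eq:speed}) gives $\tau\geq1/\Lambda$. The law $g_*$ with the factor $\Theta(|Q|/L)$ omitted gives the converse (see Appendix \ref{appC}), so that
\begin{equation}
\tau=[1+o(1)]/\Lambda\qquad(\Lambda\to0).\label{eq:tau}
\end{equation}

The optimal cooling rate is therefore linear in a weak asymmetry. For comparison, consider $g=-kz_+z_-/\cN$ with $\delta\ll|\omega_c|$. Linearizing in $\zeta=z_-/z_+$ gives $\dot\zeta=(i\omega_c-k)\zeta+i\delta/2$. The stationary value of $\zeta$ leads to a cooling rate $\delta^2k/(k^2+\omega_c^2)\leq\delta^2/(2|\omega_c|)$. In this estimate the conventional signal gives a rate that is quadratic in $\delta$ for every gain.

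\subsection{\label{Signatures}Experimental Signatures}

Equation (\ref{eq:general}) gives a requirement that can be checked from measured frequencies and a reheating rate. For $M=4$ one has $\ell=17/24$. A total occupation $\overline N<1$ therefore requires $\Lambda>\Lambda_1=6\Gamma/17$. Equation (\ref{eq:Lambda}) implies $(\delta^2-\Lambda^2)(4G^2-\Lambda^2)=\omega_c^2\Lambda^2$, so the requirement is $2G>\Lambda_1$ together with
\begin{equation}
\delta>\Lambda_1\sqrt{1+\frac{\omega_c^2}{4G^2-\Lambda_1^2}}\,.\label{eq:threshold}
\end{equation}

The nanodumbbell of Ref.~\cite{SR} has $\omega=2.19\times10^6~\text{s}^{-1}$. Its moments of inertia give a root mean square $\omega_c=\sqrt{k_BTI_z}/I_x=1.07\times10^5~\text{s}^{-1}$ at 300 K. As illustrative values, take $\Gamma=10^{-3}\omega$ and $\mu_0=1\%$. Equation (\ref{eq:threshold}) then requires $\theta\gtrsim0.083$, compared with $\theta\gtrsim0.027$ for a particle without spin. At $\theta=0.01$ one finds $R\approx200$, and no feedback can go below about 30 phonons.

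The optimal loop can also be recognized from its output. While $|Q|<L$, the modulation is near the sum of the two mode frequencies. Once $|Q|>2L$ and the weaker mode has been emptied, it locks to twice the phase of the remaining motion. For $\omega_c\neq0$ this locked modulation is close to the full allowed depth when $\varepsilon$ is small.

\section{\label{Discussion}Discussion of the approximations}

The results are statements about the model of Sec.~\ref{Model}. The rotating wave approximation requires $\delta$, $|\omega_c|$, $G$, and $\Gamma$ to be small compared with $\omega$. The fast spin limit is to be understood within that range. The small angle approximation requires $N\ll I_x\omega/\hbar$, which is about $2\times10^9$ in the example above. The two heating rates are equal for linear polarization, and their relative difference of order $\theta^2$ has been neglected. An additional term in $H$ proportional to $N$, from a slow shift of the trap frequency, commutes with $Q$ and leaves the lower bounds unchanged.

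Heating by gas collisions can be included in $\Gamma$. The associated damping has been omitted, so its rate should be small compared with $\Lambda$, or with $1/t$ in Sec.~\ref{Linear}. Under these conditions the growth in Eq.~(\ref{eq:linsharp}) is not cut off by thermalization with the gas.

The lower bounds are nonasymptotic, but their attainability has been proved only for $\Lambda\to0$ or $t\to\infty$, and the convergence is logarithmic. In particular, Eq.~(\ref{eq:threshold}) is necessary for cooling below one phonon, and we have not shown it to be sufficient. The bounds apply when the power is the only actuator. Polarization modulation, electric torques, and cavities \cite{Troyer} act directly on $J$ and are not subject to them.

\section{\label{Conclusion}Conclusion}

We have bounded the performance of all parametric feedback schemes for the librational motion of a spinning nanodumbbell in the presence of photon recoil. With linear polarization the mean energy cannot be held constant, and its slowest possible growth is $\Gamma t/\ln\Gamma t$ phonons.

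With elliptical polarization, the asymmetry, spin, and modulation depth combine into the rate $\Lambda$ of Eq.~(\ref{eq:Lambda}). When $\Lambda$ is small, the shortest classical cooling time is $1/\Lambda$ and the lowest mean phonon number is $(\Gamma/\Lambda)/\ln(\Gamma/\Lambda)$. Both are approached by a feedback that stops the precession and holds the orbit where the trap asymmetry removes angular momentum fastest. For a spinning particle, the phonon limit is reached with one detector of any nonzero efficiency. Setting $\omega_c=0$ gives the same limits for any two nearly degenerate, equally heated modes that share one parametric drive.

\appendix

\section{\label{appA}Rotating Frame Dynamics}

Write $\xi=\sqrt{\hbar/2I_x\omega}\,(z_\xi e^{-i\omega t}+\text{c.c.})$, and similarly for $\eta$. Keeping the resonant terms of Eq.~(\ref{eq:xi}) to first order in the small rates gives
\begin{equation}
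-2i\omega\dot z_\xi=\omega\delta z_\xi+i\omega\omega_cz_\eta-\tfrac12\omega^2\mu z_\xi^* .
\end{equation}
This is the deterministic part of Eq.~(\ref{eq:z1}). Equation (\ref{eq:eta}) gives Eq.~(\ref{eq:z2}) in the same way. For $z_\pm=(z_\xi\mp iz_\eta)/\sqrt2$,
\begin{equation}
\dot z_\pm=\mp\frac{i\omega_c}{2}z_\pm+\frac{i\delta}{2}z_\mp+gz_\mp^* ,
\end{equation}
which are the equations of motion generated by Eq.~(\ref{eq:H}). In the modes of Eq.~(\ref{eq:AB}) they become
\begin{align}
\dot z_A&=-\frac{i\Omega}{2}z_A+\frac{i\delta'}{2}z_B+g\big(z_B^*\cos\phi+z_A^*\sin\phi\big),\nonumber\\
\dot z_B&=\frac{i\Omega}{2}z_B+\frac{i\delta'}{2}z_A+g\big(z_A^*\cos\phi-z_B^*\sin\phi\big).\label{eq:zAB}
\end{align}
Differentiating $|z_A|^2-|z_B|^2$ gives Eq.~(\ref{eq:Qdot}).

The two singular values $\Lambda\leq\sigma$ of the matrix in Sec.~\ref{Elliptical} satisfy
\begin{equation}
\Lambda\sigma=2G\delta,\qquad\Lambda^2+\sigma^2=4G^2+\delta^2+\omega_c^2,\label{eq:sv}
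\end{equation}
which gives Eq.~(\ref{eq:Lambda}). Also $\sigma\geq2G$, and at the optimal angle
\begin{equation}
|\delta'|\leq\Lambda,\qquad2G|\sin\phi|\leq\Lambda .\label{eq:small}
\end{equation}
By Eq.~(\ref{eq:sv}), $\Lambda\to0$ at fixed $G$ implies $\delta/\sqrt{4G^2+\omega_c^2}\to0$. The condition $\delta\leq|\omega_c|/4$ of Sec.~\ref{Measurement} is then eventually met whenever $|\omega_c|\geq\omega_{\min}$.

\section{\label{appB}Bound on the Change of $Q$}

Fix $g$. Because $H$ and $Q$ are quadratic, the Weyl symbol of $\Lambda(N+1)-(i/\hbar)[H,Q]$ is $\Lambda\cN-\dot Q$. By Eq.~(\ref{eq:speed}) this is a nonnegative real quadratic form in the four quadratures, so it is a sum of squares of real linear forms. The operator is the corresponding sum of squares of Hermitian operators. Hence
\begin{equation}
\frac i\hbar[H,Q]\leq\Lambda(N+1).\label{eq:B1}
\end{equation}

Every term of $H$ changes $Q$ by 0 or $\pm2$. Write $H/\hbar=H_0+X+X^\dagger$, where $H_0$ commutes with $Q$ and $X$ raises it by 2. Decompose a pure state as $\psi=\sum_j\psi_j$ with $Q\psi_j=j\psi_j$, and let $x_j=\langle\psi_{j+2}|X|\psi_j\rangle$. Then
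\begin{equation}
\frac i\hbar\av{[H,f(Q)]}=2\sum_j\big[f(j+2)-f(j)\big]\im x_j .\label{eq:B2}
\end{equation}
For $f(j)=j$, Eq.~(\ref{eq:B1}) reads $4\sum_j\im x_j\leq\Lambda\av{N+1}$.

Multiplying each $\psi_j$ by a phase does not change $\av N$, since $N$ commutes with $Q$. The phases can be chosen successively along the even and the odd integers so that every $x_j$ becomes $i|x_j|$. Therefore $4\sum_j|x_j|\leq\Lambda\av{N+1}$. Inserting $|f(j+2)-f(j)|\leq2\ell$ in Eq.~(\ref{eq:B2}) proves Eq.~(\ref{eq:op}) for pure states. Mixed states and the average over records follow by linearity.

\section{\label{appC}Performance of the Feedback Law}

Below, $c$ and $C$ are positive constants that may change from line to line. They may depend on $\varepsilon$, $\Theta$, $G$, $\Gamma$, $\nu$, $\omega_{\min}$, and the initial temperature. They do not depend on $\delta$, $\omega_c$, $L$, time, or the parameter $a$ introduced later. Gradients refer to the four real components of $z$.

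The distance from the desired orbit is measured by
\begin{equation}
\Phi=\frac{|u|^2|v|^2}{w},\qquad w=|u|^2+|v|^2,
\end{equation}
evaluated at $r=r(z)$. We first show that $\Phi$ stays small, and then that $Q$ is removed at almost the maximum rate.

\subsection{Elementary bounds}

From Eq.~(\ref{eq:uv}),
\begin{equation}
|u|^2-|v|^2=(1-r^2)Q,\qquad w=(1+r^2)\cN-2rS .
\end{equation}
Since $|S|\leq\cN$ and $|r|\leq1-\varepsilon$, we have $\varepsilon^2\cN\leq w\leq4\cN$. Also $\min(|u|^2,|v|^2)\leq2\Phi$, so
\begin{equation}
w\leq|Q|+4\Phi .\label{eq:wQ}
\end{equation}
Let $b=2^{-1/s}$, with $s$ small enough that $b\leq\varepsilon^2/2$. If $|Q|\leq b\cN$, then $|u|^2$ and $|v|^2$ differ by at most $w/2$. Hence
\begin{equation}
\Phi\geq\tfrac{3}{16}\varepsilon^2\cN\quad\text{for }|Q|\leq b\cN .\label{eq:far}
\end{equation}

Call $z$ \emph{locked} if $|Q|\geq2L$ and $|Q|\geq b\cN$. At such points $r=r_0\sgn Q$. By Eqs.~(\ref{eq:wQ}) and (\ref{eq:far}),
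\begin{equation}
\cN\leq C(L+\Phi)\quad\text{if $z$ is not locked}.\label{eq:unlocked}
\end{equation}

The function $r(z)/r_0$ depends only on $z/\sqrt L$ and is smooth. It vanishes for $\cN\leq L$ and is homogeneous of degree zero for $\cN\geq2L/b^2$. Therefore $|\nabla r|\leq Cr_0/|z|$ and $\|\nabla^2r\|\leq Cr_0/|z|^2$. Using $|\Omega|r_0\leq G$, the chain rule gives, for $z\neq0$,
\begin{equation}
|\nabla g_*|\leq\frac{C}{|z|},\qquad\|\nabla^2\Phi\|\leq C,\qquad|\nabla\Phi|\leq C\sqrt\Phi .\label{eq:smooth}
\end{equation}
The last bound holds for any nonnegative function with a Lipschitz gradient.

The applied feedback satisfies
\begin{equation}
|g-g_*(z)|\,|z|\leq C(1+|e|).\label{eq:gerr}
\end{equation}
To see this, bound $|g_*(\hat z)-g_*(z)|\,|z|$ by the mean value theorem when $|e|\leq|z|/2$, and by $4G|e|$ otherwise. The last factor in Eq.~(\ref{eq:law}) adds at most $G(1+|e|)$. That factor also makes $g$ locally Lipschitz, so the closed loop has a unique solution with finite moments. The four-dimensional diffusion $z$ does not hit the origin, and It\^o's formula applies to $\Phi$.

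\subsection{Approach to the desired orbit}

Consider first the reference flow
\begin{equation}
\dot z_A=-\frac{i\Omega}{2}z_A+g_*z_B^*,\qquad\dot z_B=\frac{i\Omega}{2}z_B+g_*z_A^*,\label{eq:ref}
\end{equation}
which conserves $Q$. At fixed $r$, with $\Omega_r=\Omega(1+r^2)/(1-r^2)$, it reads
\begin{align}
\dot u&=-\tfrac i2\Omega_ru-hv+g_*v^*,\nonumber\\
\dot v&=\tfrac i2\Omega_rv-hu+g_*u^* .
\end{align}
Equation (\ref{eq:gstar}) gives $\re(g_*^*uv)=h\re(u^*v)-k\Phi$. Hence $d|u|^2/dt=d|v|^2/dt=-2k\Phi$, and
\begin{equation}
\dot\Phi=-2k\Phi\,\frac{|u|^4+|v|^4}{w^2}\leq-k\Phi .
\end{equation}

Along the reference flow, $r$ changes only through the last factor of Eq.~(\ref{eq:r}), and only where $|Q|\leq b\cN$. Since $|\dot\cN|\leq2G\cN$, we have $|\dot r|\leq4sG\max\Theta'$. Moreover $|\partial\Phi/\partial r|\leq C_\varepsilon\cN$, with $C_\varepsilon$ depending only on $\varepsilon$. By Eq.~(\ref{eq:far}), a small enough $s$, fixed from now on, ensures that $\dot\Phi\leq-k\Phi/2$ everywhere.

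By Eqs.~(\ref{eq:small}) and (\ref{eq:gerr}), the true drift in Eq.~(\ref{eq:zAB}) differs from Eq.~(\ref{eq:ref}) by at most $\frac32\Lambda|z|+C(1+|e|)$. The noise adds $(\Gamma/4)\sum_i\partial_i^2\Phi$ to the drift of $\Phi$. Equation (\ref{eq:smooth}) therefore bounds that drift by
\begin{equation}
-\frac k2\Phi+C\sqrt\Phi\,\big(\Lambda|z|+1+|e|\big)+C .
\end{equation}
Young's inequality and Eq.~(\ref{eq:error}) give
\begin{equation}
\frac{d}{dt}\av\Phi\leq-c\av\Phi+C\big(1+\Lambda^2\av\cN\big).\label{eq:Phi}
\end{equation}

\subsection{Removal of $Q$}

Fix $r$. On each of the planes $u=0$ and $v=0$, direct substitution gives
\begin{equation}
S=\frac{2r\cN}{1+r^2},\qquad\re(g_*^*P)=\frac{\Omega r\cN}{1+r^2}.
\end{equation}
For $r=\pm r_0$ and $g=g_*$, Eq.~(\ref{eq:Qdot}) thus becomes $\dot Q=\mp\Lambda_0\cN$ on these planes, where
\begin{equation}
\Lambda_0=\frac{2r_0}{1+r_0^2}\,(\delta'-\Omega\sin\phi).
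\end{equation}
Equation (\ref{eq:speed}) shows that $|\Lambda_0|\leq\Lambda$.

For a lower bound on $\Lambda_0$, note that Eq.~(\ref{eq:rot}) gives $\delta'-\Omega\sin\phi=\delta+\delta'(1-\cos\phi)$. The last term is $O(\Lambda^3)$ by Eq.~(\ref{eq:small}). The definition of $r_*$, the inequality $\Omega^2\leq\delta^2+\omega_c^2$, and Eq.~(\ref{eq:sv}) give
\begin{equation}
\frac{2r_*\delta}{1+r_*^2}=\frac{2G\delta}{\sqrt{4G^2+\Omega^2}}\geq\frac{\Lambda\sigma}{\sqrt{\sigma^2+\Lambda^2}} .
\end{equation}
Since $\sigma\geq2G$ and $r_0=(1-\varepsilon)r_*$,
\begin{equation}
\Lambda_0\geq(1-\varepsilon)\Lambda-C\Lambda^3 .\label{eq:L0}
\end{equation}

At fixed $r=\pm r_0$ and with $g=g_*$, the function $\dot Q\pm\Lambda_0\cN$ vanishes on both planes and has a gradient of at most $C\Lambda|z|$. The distance from $z$ to the nearer plane is at most $C\sqrt\Phi$. Including the error in Eq.~(\ref{eq:gerr}), at every locked point
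\begin{equation}
\sgn(Q)\,\dot Q\leq-\Lambda_0\cN+C\Lambda|z|\big(\sqrt\Phi+1+|e|\big).\label{eq:locked}
\end{equation}
At all other points, $|\dot Q|\leq\Lambda\cN$ and Eq.~(\ref{eq:unlocked}) give
\begin{equation}
|\dot Q|\leq-\Lambda_0\cN+C\Lambda(L+\Phi).\label{eq:notlocked}
\end{equation}

\subsection{Mean energy}

For $a\geq1$, let $F$ be the even function with $F(0)=F'(0)=0$ and
\begin{equation}
F''(x)=\Big(\frac1{|x|+a}-\frac1{L+a}\Big)_+ .
\end{equation}
Then $F\geq0$ and $|F'|\leq\ell_F=\ln(1+L/a)-L/(L+a)$. For $|x|\geq L$, $F'(x)=\ell_F\sgn x$.

The noise contributes $\Gamma\cN F''(Q)$ to the drift of $F(Q)$. This term vanishes unless $|Q|<L$, where $r=0$ and $w=\cN$. By Eq.~(\ref{eq:wQ}),
\begin{equation}
\cN F''(Q)\leq1+4\Phi/a .\label{eq:diff}
\end{equation}
We combine this with Eqs.~(\ref{eq:locked}) and (\ref{eq:notlocked}), using
$|z|(\sqrt\Phi+1+|e|)\leq\cN/a+a(\Phi+1+|e|^2)$. The result is
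\begin{align}
\frac{d}{dt}\av{F(Q)}\leq{}&\Gamma\Big(1+\frac{4\av\Phi}{a}\Big)-\ell_F\Big(\Lambda_0-\frac{C\Lambda}{a}\Big)\av\cN\nonumber\\
&+C\ell_F\Lambda\big(L+a+a\av\Phi\big).\label{eq:F}
\end{align}

Let $\cN_T$ and $\Phi_T$ be the averages of $\av\cN$ and $\av\Phi$ over $0\leq t\leq T$. Equation (\ref{eq:Phi}) gives $\Phi_T\leq C(1+\Lambda^2\cN_T)+O(1/T)$. Averaging Eq.~(\ref{eq:F}), using $F\geq0$, and dividing by $\ell_F\Lambda$ gives
\begin{align}
&\Big[\frac{\Lambda_0}{\Lambda}-\frac Ca-C\Lambda^2\Big(a+\frac{R}{a\ell_F}\Big)\Big]\cN_T\nonumber\\
&\qquad\leq\frac{R}{\ell_F}\Big(1+\frac Ca\Big)+C(L+a)+O(1/T).
\end{align}
Take $a=\ln R$ and recall that $L=R/\ln^2R$ and $\Lambda=\Gamma/R$. As $R\to\infty$, $\ell_F/\ln R\to1$, and Eq.~(\ref{eq:L0}) shows that the bracket is at least $1-\varepsilon-o(1)$. Letting $T\to\infty$ first proves Eq.~(\ref{eq:upper}).

\subsection{Linear polarization and the noiseless case}

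For Eq.~(\ref{eq:linlaw}), set $\delta=\phi=\Lambda=0$ and $r\equiv0$, so that $Q=J$ and $\dot Q=0$. The constants may now depend on $k$. Equation (\ref{eq:Phi}) shows that $\av\Phi\leq C$ at all times. Equation (\ref{eq:diff}) holds for any $L$ and $a$, which now appear only in $F$. Thus $d\av{F(Q)}/dt\leq\Gamma(1+C/a)$. Using $\ell_F(|x|-L)\leq F(x)\leq\ell_F|x|$ and Eq.~(\ref{eq:wQ}),
\begin{equation}
\av\cN_t\leq\av\cN_0+L+\frac{\Gamma t}{\ell_F}\Big(1+\frac Ca\Big)+C .
\end{equation}
For a given final time, choose $a=\ln\Gamma t$ and $L=\Gamma t/\ln^2\Gamma t$. Together with Eq.~(\ref{eq:linlow}), this proves Eq.~(\ref{eq:linsharp}).

For Eq.~(\ref{eq:tau}), remove the noise, apply $g=g_*(z)$, and omit the factor $\Theta(|Q|/L)$. The function $r$ is then homogeneous of degree zero, and the estimates above hold with $L=0$ and without the noise and estimation terms. They give
\begin{align}
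\dot\Phi&\leq-c\Phi+C\Lambda^2\cN,\\
\frac{d|Q|}{dt}&\leq-\Big(\Lambda_0-\frac{C\Lambda}{a}\Big)\cN+Ca\Lambda\Phi ,
\end{align}
the second for almost all $t$. Integrating both, with $|Q(0)|\leq\cN(0)$ and $\Phi(0)\leq\cN(0)$,
\begin{equation}
\Big(\Lambda_0-\frac{C\Lambda}{a}-Ca\Lambda^3\Big)\int_0^T\cN\,dt\leq(1+Ca\Lambda)\,\cN(0)
\end{equation}
for every $T$. With $a=\sqrt{G/\Lambda}$ this gives $\Lambda\tau\leq[1+o(1)]/(1-\varepsilon)$. Since $\varepsilon$ is arbitrary, Eq.~(\ref{eq:tau}) follows.

\end{document}
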